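\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}
\crefname{observation}{Observation}{Observations}
\newenvironment{claimproof}{\par\noindent\emph{Proof.}\hspace{0.15cm}}{\hfill$\blacktriangleleft$\smallskip}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Bisections in Which Everybody Keeps Many Friends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
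Ma and Wu proved that every graph of minimum degree at least $(4+o(1))k$ has a bisection in which each vertex has at least $k$ neighbors in its own part, and a bisection in which each vertex has at least $k$ neighbors in the opposite part. It is open whether the constant $4$ can be lowered to $2$, which would be optimal. We prove two results, each for both versions of the problem:
(a)~minimum degree $(8/3+o(1))k$ suffices, and the bisection can be found in expected polynomial time;
(b)~minimum degree $(2+\eps)k$ suffices to satisfy every vertex of degree at most $e^{c(\eps)k}$, however large the remaining degrees are.
The first result uses a local search: whenever a vertex deviates, its undecided neighbors make a counter-move. The second one uses the Borsuk--Ulam theorem. We do not settle the question in full; if all vertices must be satisfied, the optimal constant is now known to lie between $2$ and $8/3$.
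\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that you run a summer school and have to spread the participants over two campuses of equal capacity. Nobody should feel lonely, so you would like to promise that each participant will share a campus with at least $k$ of their friends. You know little about the social network: most participants may have a few dozen friends, while a few celebrities have thousands. How many friends must everybody have before you can safely make the promise?

Without the capacities, the answer is classical. Stiebitz~\cite{Stiebitz} showed that every graph of minimum degree at least $2k+1$ splits into two non-empty parts such that each vertex has at least $k$ neighbors in its own part. If we want $k$ neighbors in the \emph{opposite} part, then minimum degree $2k-1$ and a maximum cut will do. Neither argument controls the sizes of the parts. For \emph{bisections}, where the two sizes differ by at most one, it was not known until recently whether any bound on the minimum degree is sufficient.

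Ma and Wu~\cite{MaWu} provided such a bound. They proved that every graph has a bisection in which each vertex $v$ has $(1/4-o(1))\deg(v)$ neighbors in its own part, and that the same holds for the opposite part. In particular, minimum degree $(4+o(1))k$ is enough in both versions. They left open whether $1/4$ can be replaced by $1/2$, and they singled out the minimum-degree version of this question, which is the subject of our paper:
\begin{center}
\emph{Is minimum degree $(2+o(1))k$ enough?}
\end{center}
They also explain that their arguments cannot go below $(4+o(1))k$ for the own part, or below $(3+o(1))k$ for the opposite part~\cite[Section~5]{MaWu}. The difficulty is that repairs spread. In a random partition few vertices are unhappy, but moving them can make others unhappy, and beyond the fraction $1/4$ a direct count no longer bounds this cascade.

\subsection{Our Contribution}

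We work with signed graphs, in which each edge is a friendship or an enmity. An edge is \emph{satisfied} if it joins friends in the same part or enemies in different parts, so both versions of the problem are special cases. For every $\eps>0$, some $c=c(\eps)>0$, and all signed graphs of sufficiently large minimum degree $\delta$, we obtain the following.
\begin{enumerate}[label=(\alph*)]
\item There is a bisection in which \emph{every} vertex $v$ has at least $(3/8-\eps)\min\{\deg(v),e^{c\delta}\}$ satisfied edges, and it can be found in expected polynomial time (\Cref{thm:all}).
\item There is a bisection in which every vertex $v$ of degree at most $e^{c\delta}$ has at least $(1/2-\eps)\deg(v)$ satisfied edges (\Cref{thm:light}). The fraction $1/2$ is optimal.
\end{enumerate}
The first result lowers the constant of Ma and Wu from $4$ to $8/3$, which passes both of the barriers above (\Cref{cor:threshold}). In the same bisection, almost all vertices have $k$ neighbors in \emph{each} part, which improves further results of theirs (\Cref{cor:both}). The second result attains the constant $2$ for all vertices except those of exponentially large degree (\Cref{cor:light}). We stress that the question itself remains open, since we cannot satisfy these last vertices with a constant below $8/3$.

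Our first proof bears a resemblance to the algorithm of Deligkas, Eiben, Ioannidis, Knop, and Schierreich~\cite[Section~5]{DEIKS} for fair partitions of forests. There, an agent may leave the part reserved for it and join its parent. The move is paid for by its children, who have not been placed yet: one of them is sent in the opposite direction, and the sizes of the parts stay on budget. In our proof, too, \emph{a deviation is answered by a counter-move of undecided neighbors}. A general graph has no parent--child order, so our counter-moves are fractional and are coordinated by a potential function. Their main purpose also differs: they are what stops the cascade.

In \Cref{sec:rounding}, we show how to round fractional bisections. \Cref{sec:all,sec:light} contain the two main proofs, and \Cref{sec:implications} translates the results back to unsigned graphs.

\subsection{Related Work}

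Our problem lies between the study of \emph{degree-constrained partitions} and that of \emph{fair partitions of friends}.

The first area goes back to Thomassen~\cite{Thomassen} and Stiebitz~\cite{Stiebitz}. K\"uhn and Osthus~\cite{KO} showed that no bound on the minimum degree lets us give every vertex a neighbor in both parts. Bollob\'as and Scott~\cite{BS} conjectured that every graph has a bisection in which each vertex $v$ has at least $(\deg(v)-1)/2$ neighbors in the opposite part; this form of the conjecture was refuted by Ji, Ma, Yan, and Yu~\cite{JMYY}. Our results concern the leading constant and say nothing about additive errors. Falgas-Ravry, Markstr\"om, and Verstra\"ete~\cite{FMV} proved that some set of $n/2+O(1)$ vertices contains at least half of the neighbors of each of its members, with no guarantee for the complement. Much sharper results are known for random graphs~\cite{FKNSS}. The work closest to ours is that of Ma and Wu~\cite{MaWu}. From it we take the plan of starting at random, bounding the total degree of the vertices that must be moved, and restoring the balance with the rest.

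Fair partitions of friends were introduced by Li, Micha, Nikolov, and Shah~\cite{LMNS}. Deligkas et al.~\cite{DEIKS} extended the model to further fairness notions and studied their existence and complexity. Shah and Viswanathan~\cite{SV} apply the local lemma to independent blocks of vertices and obtain balanced partitions with envy $O(\sqrt{\Delta\log\Delta})$ for two parts, where $\Delta$ is the maximum degree. This answers our question when $\Delta$ is subexponential in $k$, and our rounding lemma is a variant of their argument with non-uniform probabilities. We make no assumption on $\Delta$.

Finally, the use of the Borsuk--Ulam theorem to obtain an exact half with few fractional objects is familiar from necklace splitting~\cite{AW}.

\section{Preliminaries}\label{sec:prelim}

A \emph{signed graph} is a finite simple graph $G=(V,E)$ on $n$ \emph{agents}, together with a symmetric matrix $A$ such that $A_{uv}=1$ if $uv$ is a friendship, $A_{uv}=-1$ if $uv$ is an enmity, and $A_{uv}=0$ if $uv\notin E$. We write $N(v)$ for the neighborhood of $v$ and $d(v)=\deg(v)$ for its degree. Our graphs have no isolated agents.

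A partition into two parts is a vector $x\in\{-1,1\}^V$, and it is a \emph{bisection} if $|\sum_v x_v|\le1$. An edge $uv$ is \emph{satisfied} if $A_{uv}x_ux_v=1$, and $\sat_x(v)$ denotes the number of satisfied edges at $v$. We let $\clip(t)=\max\{-1,\min\{1,t\}\}$.

\begin{definition}[Fractional Bisection]
A \emph{fractional bisection} is a vector $m\in[-1,1]^V$ with $\sum_v m_v=0$. An agent $v$ is \emph{fractional} in $m$ if $|m_v|<1$.
\end{definition}

\begin{definition}[Pull]
The \emph{pull} of a vector $y\in\R^V$ on an agent $v$ is $(Py)_v=\frac1{d(v)}\sum_{u}A_{uv}y_u$.
\end{definition}

For every partition $x$, we have
\begin{equation}\label{eq:sat}
\sat_x(v)=\frac{1+x_v(Px)_v}{2}\,d(v).
\end{equation}
Moreover, for every $y\in\R^V$, the triangle inequality gives
\begin{equation}\label{eq:contract}
\|Py\|_\infty\le\|y\|_\infty
\qquad\text{and}\qquad
\sum_v d(v)|(Py)_v|\le\sum_v d(v)|y_v|.
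\end{equation}

\subsection{Light and Heavy Agents}

Throughout, $q\ge64$ is an even integer and $\gamma=1/q$. The graph has minimum degree at least $\delta$, where $\delta$ is sufficiently large in terms of $q$ alone. We set
\[
K=2^{\lfloor\delta/(32q^3)\rfloor}\qquad\text{and}\qquad c=\frac1{100q^3}.
\]
Since $\delta$ is large, we have $K\ge e^{c\delta}\ge\delta$.

\begin{definition}[Light and Heavy Agents]
An agent is \emph{light} if its degree is at most $K^2$, and \emph{heavy} otherwise. We denote the sets of light and heavy agents by $L$ and $H$.
\end{definition}

\subsection{Probabilistic and Topological Tools}

We rely on three standard results.

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
If $Y_1,\dots,Y_j$ are independent, have mean zero, and take values in intervals of lengths $\ell_1,\dots,\ell_j$, then $\Pr[|\sum_iY_i|>t]\le2\exp(-2t^2/\sum_i\ell_i^2)$ for every $t>0$.
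\end{lemma}

\begin{lemma}[Local Lemma; Moser and Tardos~\cite{MT}]\label{lem:lll}
Let $\mathcal E_1,\dots,\mathcal E_n$ be events determined by finitely many independent random variables, and let $\mathcal E_i$ share a variable with at most $D_i$ other events. If there is $\beta\in(0,1/2]$ with $\Pr[\mathcal E_i]\le\beta(1-\beta)^{D_i}$ for all $i$, then some outcome avoids all the events. Repeatedly resampling the variables of an event that occurs finds such an outcome after at most $n$ resamplings in expectation.
\end{lemma}

\begin{lemma}[Borsuk--Ulam; see~\cite{Matousek}]\label{lem:bu}
Let $\Omega\subseteq\R^{j+1}$ be a compact convex set with non-empty interior and $\Omega=-\Omega$. Every continuous map $\Psi\colon\partial\Omega\to\R^j$ with $\Psi(-p)=-\Psi(p)$ has a zero.
\end{lemma}

\section{Rounding Fractional Bisections}\label{sec:rounding}

The all-zero vector is a fractional bisection that exerts no pull on anybody, so it is tempting to simply round it. The following well-known example shows that this can fail badly once degrees are exponential in $\delta$.

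\begin{observation}\label{obs:subsets}
For every $\delta\ge2$, there is a graph of minimum degree $\delta$ in which every partition leaves some agent of degree $\delta$ with all its neighbors in one part.
\end{observation}
\begin{proof}
Take a set of $2\delta-1$ agents and, for each of its $\delta$-element subsets, add an agent adjacent exactly to that subset. Some $\delta$ of the original agents share a part.
\end{proof}

On the other hand, rounding is harmless when essentially only light agents are fractional. The conclusion then holds for the pull on \emph{all} agents, including the heavy ones.

\begin{lemma}\label{lem:round}
Let $m$ be a fractional bisection in which at most one heavy agent is fractional. Then there is a bisection $x$ such that $x_v=m_v$ whenever $|m_v|=1$, and $\|P(x-m)\|_\infty\le4\gamma$. If $m$ is rational, then $x$ can be found in expected polynomial time.
\end{lemma}
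\begin{proof}
The numbers $q(1+m_v)/2$ sum to the integer $qn/2$. Hence, we can round each of them up or down to an integer $a_v\in\{0,\dots,q\}$ so that $\sum_va_v=qn/2$. Let $\tilde m_v=2a_v/q-1$. Then $\|\tilde m-m\|_\infty\le2\gamma$, and $\tilde m_v=m_v$ whenever $|m_v|=1$. If $a_v\in\{0,q\}$, we set $x_v=\tilde m_v$.

We split the remaining agents into \emph{blocks}. Among any $q$ integers, some non-empty subset has a sum divisible by $q$. Thus, as long as at least $q$ agents remain, we can remove a block $B$ of at most $q$ agents such that $q$ divides $a(B)=\sum_{v\in B}a_v$. The leftover agents, if any, form one last block.

The blocks are rounded independently by systematic sampling~\cite{Madow}. For a block $B$, we cut $\{0,\dots,a(B)-1\}$ into intervals $I_v$, $v\in B$, with $|I_v|=a_v$. We draw a uniformly random residue modulo $q$, and we set $x_v=1$ if $I_v$ contains an integer with this residue and $x_v=-1$ otherwise. As $a_v<q$, we have $\mathbb E[x_v]=\tilde m_v$, and the number of agents of $B$ with $x_v=1$ is $\lfloor a(B)/q\rfloor$ or $\lceil a(B)/q\rceil$. This number equals $a(B)/q$ for all blocks but the last. Therefore, the total number of agents with $x_v=1$ differs from $n/2$ by less than one, and every outcome is a bisection.

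For an agent $v$, let $\mathcal E_v$ be the event that
\[
\Bigl|\sum_{u\in L}A_{uv}(x_u-\tilde m_u)\Bigr|>\gamma\,d(v).
\]
If a block $B$ contains $n_B$ light neighbors of $v$, then its contribution to the sum has mean zero and lies in an interval of length $2n_B$. Since $\sum_B(2n_B)^2\le4q\,d(v)$, \Cref{lem:hoeffding} gives
\[
\Pr[\mathcal E_v]\le2\exp\bigl(-d(v)/(2q^3)\bigr).
\]
The event $\mathcal E_v$ depends on at most $d(v)$ blocks. A block affects only the events of the neighbors of its light members, that is, at most $qK^2$ events. So we may take $D_v=qK^2d(v)$ in \Cref{lem:lll}. Let $\beta=\exp(-\delta/(8q^3))$. As $K^2\le\exp(\delta/(16q^3))$ and $\delta$ is large, we have $\beta\le1/2$ and $2\beta qK^2\le1/(8q^3)$. Using $1-\beta\ge e^{-2\beta}$ and $d(v)\ge\delta$, we obtain
\[
\beta(1-\beta)^{D_v}\ge\exp\Bigl(-\frac{\delta+d(v)}{8q^3}\Bigr)\ge\exp\Bigl(-\frac{d(v)}{4q^3}\Bigr)\ge\Pr[\mathcal E_v].
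\]
Hence, \Cref{lem:lll} provides an outcome $x$ that avoids all the events. At most one heavy agent $u$ has $x_u\ne\tilde m_u$, and it changes any pull by at most $2/\delta\le\gamma$. Altogether, $\|P(x-m)\|_\infty\le\gamma+\gamma+2\gamma$.
\end{proof}

\section{Guarantees for All Agents}\label{sec:all}

By \eqref{eq:sat}, an agent has a $3/8$ fraction of its edges satisfied if the pull against it is at most $1/4$. We reach this bound by local search. Heavy agents are always committed to a part, whereas light agents start undecided and commit only when it pays off. We record this by a label $z_v\in\{-1,0,1\}$. To keep the partition balanced, we must make sure that few agents commit.

The natural potential is $\frac12z^{\mathsf T}Az$ minus a toll of $\theta\,d(v)$ for each committed agent $v$. It makes an agent commit when the pull exceeds $\theta$. However, a fully committed clique of friends earns about $d(v)/2$ per agent, so the potential bounds the number of commitments only if $\theta>1/2$. This corresponds to the fraction $1/4$ of Ma and Wu.

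We halve the first term, which allows us to halve the toll. The price is that an agent now perceives only half of the pull of its committed neighbors, and this is where the counter-moves come in. Every undecided agent \emph{leans against} this pull, with strength up to $1/2$, and is charged for doing so. The charge has two effects. First, an agent that commits stops paying, which restores the missing half of the pull. Second, the derivative of the charge is exactly the lean, so the neighbors take the lean correctly into account. Committed agents still misjudge the pull on them, but we will see that the error is at most $1/4$.

\begin{theorem}\label{thm:all}
For every $\eps>0$, there are $c>0$ and $\delta_0$ such that, for $\delta\ge\delta_0$, every signed graph of minimum degree at least $\delta$ has a bisection $x$ with
\[
\sat_x(v)\ge\Bigl(\frac38-\eps\Bigr)\min\{\deg(v),e^{c\delta}\}\qquad\text{for every agent }v.
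\]
Moreover, all but at most $\eps n$ agents also have at least this many unsatisfied edges. For fixed $\eps$, such a bisection can be found in expected polynomial time.
\end{theorem}

\begin{proof}
We may assume that $\eps<3/8$. We fix an even $q\ge\max\{64,5/\eps\}$ and use the parameters from \Cref{sec:prelim}.

\paragraph{Sparsification.}
As long as some edge joins two agents of degree larger than $K$, we delete it. From now on, $A$, $P$, $d(v)$, $L$, and $H$ refer to the resulting graph. Every agent satisfies $d(v)\ge\min\{\deg(v),K\}\ge\delta$, where $\deg(v)$ is its original degree. All neighbors of a heavy agent have degree at most $K$. Counting the edges at heavy agents, we get $K^2|H|\le Kn$, that is,
\begin{equation}\label{eq:fewheavy}
|H|\le n/K.
\end{equation}

\paragraph{Initial Labeling.}
A \emph{labeling} is a vector $z$ with $z_v\in\{-1,0,1\}$ for $v\in L$ and $z_v\in\{-1,1\}$ for $v\in H$. An agent is \emph{undecided} if $z_v=0$ and \emph{committed} otherwise.

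In the initial labeling $z^0$, all light agents are undecided. Let $b=Pz^0$. If the heavy agents get independent uniform labels, then $\mathbb E[d(v)b_v^2]=|N(v)\cap H|/d(v)\le1$ for every $v$. By the method of conditional expectations, we find in polynomial time a choice of $z^0$ with
\begin{equation}\label{eq:noise}
\sum_vd(v)\,b_v^2\le n.
\end{equation}

\paragraph{Potential.}
We use Huber's smoothing~\cite{Huber} of the absolute value,
\[
\varphi(t)=\begin{cases}t^2/(2\gamma)&\text{if }|t|\le\gamma,\\ |t|-\gamma/2&\text{otherwise.}\end{cases}
\]
Its derivative $\varphi'(t)=\clip(t/\gamma)$ is $(1/\gamma)$-Lipschitz, and
\begin{equation}\label{eq:phi}
\max\{0,\,|t|-\gamma/2\}\le\varphi(t)\le t^2/(2\gamma).
\end{equation}
For a labeling $z$, we write $s=Pz$, and we define the \emph{lean} $w$ and its pull $r$ by
\[
w_v=\begin{cases}-\frac12\varphi'(s_v)&\text{if }z_v=0,\\0&\text{otherwise,}\end{cases}
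\qquad\qquad r=Pw.
\]
Let $\mu=\frac14+\gamma$. The \emph{potential} of $z$ is
\[
\Phi(z)=\frac14\,z^{\mathsf T}Az-\frac12\sum_{v:\,z_v=0}d(v)\,\varphi(s_v)-\mu\sum_vd(v)\,|z_v-z^0_v|.
\]
First, we show that a labeling of high potential is close to the initial one.

\begin{claim}\label{clm:volume}
For every labeling $z$, the vector $y=z-z^0$ satisfies
\[
\Phi(z)-\Phi(z^0)\le\frac n{2\gamma}-\frac\gamma2\sum_vd(v)|y_v|.
\]
\end{claim}
\begin{claimproof}
Since $A$ is symmetric and $\|s\|_\infty\le1$, we have
\[
z^{\mathsf T}Az-(z^0)^{\mathsf T}Az^0=y^{\mathsf T}A(z+z^0)=\sum_vd(v)\,y_v(s_v+b_v)\le\sum_vd(v)|y_v|(1+|b_v|).
\]
By \eqref{eq:phi}, the second term of $\Phi(z)$ is at most zero, and the second term of $\Phi(z^0)$ is at least $-\sum_vd(v)b_v^2/(4\gamma)$. Therefore,
\[
\Phi(z)-\Phi(z^0)\le\sum_vd(v)|y_v|\Bigl(\frac{|b_v|}4-\gamma\Bigr)+\frac1{4\gamma}\sum_vd(v)b_v^2.
\]
Now we use $|b_v|/4\le\gamma/2+b_v^2/(32\gamma)$ and $|y_v|\le2$ to bound the right-hand side by
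\[
-\frac\gamma2\sum_vd(v)|y_v|+\Bigl(\frac1{16\gamma}+\frac1{4\gamma}\Bigr)\sum_vd(v)b_v^2.
\]
The claim follows from \eqref{eq:noise}.
\end{claimproof}

\paragraph{Local Search.}
We allow two kinds of updates. An undecided agent may \emph{commit} to a sign $\sigma\in\{-1,1\}$, and a committed agent may \emph{switch} its sign. Starting from $z^0$, we perform an update of an agent $v$ whenever it increases $\Phi$ by more than $\gamma\,d(v)$. By \Cref{clm:volume}, the search stops after at most $n/(2\gamma^2\delta)\le n$ updates. For the rest of the proof, $z$ is the final labeling, and $y$, $s$, $w$, and $r$ are the corresponding vectors. As $\Phi(z)\ge\Phi(z^0)$, \Cref{clm:volume} also gives
\begin{equation}\label{eq:volume}
\sum_vd(v)|y_v|\le n/\gamma^2.
\end{equation}
Next, we record what an agent learns from the fact that none of its updates is performed.

\begin{claim}\label{clm:local}
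Let $v$ be an agent and let $\rho_v=s_v/2+r_v$.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is undecided, then $|\rho_v|+\varphi(s_v)/2\le\mu+2\gamma$.
\item If $v$ is light and committed, then $z_v\rho_v\ge-\gamma$.
\item If $v$ is heavy, then $z_v\rho_v\ge-\mu-\gamma$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Consider an update that changes $z_v$ to $z_v+t$, so $|t|\le2$. Since $A_{vv}=0$, the first term of $\Phi$ changes by $t\,d(v)s_v/2$, and $s_v$ stays the same. For an undecided neighbor $u$ of $v$, the value $s_u$ changes by $tA_{uv}/d(u)$. As $\varphi'$ is $(1/\gamma)$-Lipschitz, the summand $-\frac12d(u)\varphi(s_u)$ changes by at least
\[
-\frac12\varphi'(s_u)\,tA_{uv}-\frac{t^2}{4\gamma\,d(u)}\ \ge\ tA_{uv}w_u-\frac1{\gamma\delta}\ \ge\ tA_{uv}w_u-\gamma.
\]
Thus, the first term of $\Phi$ and the summands of the undecided neighbors together change by at least $d(v)(t\rho_v-\gamma)$. It remains to account for the summands of $v$ itself, and to recall that the total change is at most $\gamma\,d(v)$.

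If $v$ commits to $\sigma$, then $t=\sigma$, the charge $\frac12d(v)\varphi(s_v)$ disappears, and the toll grows by $\mu\,d(v)$. Hence, $\sigma\rho_v-\gamma+\varphi(s_v)/2-\mu\le\gamma$ for both signs $\sigma$, which is~(i). If $v$ switches, then $t=-2z_v$. For a light agent, the toll does not change, so $-2z_v\rho_v-\gamma\le\gamma$, which is~(ii). For a heavy agent, the toll grows by at most $2\mu\,d(v)$, so $-2z_v\rho_v-\gamma-2\mu\le\gamma$, which is~(iii).
\end{claimproof}

We now turn to the actual positions $m^0=z+w$ of the agents, whose pull is $Pm^0=s+r$.

\begin{claim}\label{clm:pull}
Let $v$ be an agent.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is undecided, then $|(Pm^0)_v|\le\frac14+4\gamma$.
\item If $v$ is light and committed, then $z_v(Pm^0)_v\ge-\frac14-2\gamma$.
\item If $v$ is heavy, then $z_v(Pm^0)_v\ge-\frac58-3\gamma$.
\end{enumerate}
\end{claim}
\begin{claimproof}
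For an undecided agent, \eqref{eq:phi} and \Cref{clm:local}(i) give
\[
|s_v+r_v|\le|\rho_v|+\frac{|s_v|}2\le|\rho_v|+\frac{\varphi(s_v)}2+\frac\gamma4\le\frac14+4\gamma.
\]
For a committed agent, we use the identity
\[
s_v+r_v=\frac32\,\rho_v+\frac14\,(s_v-2r_v).
\]
The vectors $z$ and $w$ have disjoint supports and $\|w\|_\infty\le1/2$, so $\|z-2w\|_\infty\le1$. Since $s-2r=P(z-2w)$, it follows from \eqref{eq:contract} that $|s_v-2r_v|\le1$. Consequently, $z_v(s_v+r_v)\ge\frac32z_v\rho_v-\frac14$, and parts (ii) and (iii) follow from the corresponding parts of \Cref{clm:local}.
\end{claimproof}

\paragraph{Restoring the Balance.}
Let $U$ be the set of undecided agents. We show that $m^0$ is almost balanced.

\begin{claim}\label{clm:balance}
We have $|V\setminus U|\le\gamma n/4$ and $|\sum_vm^0_v|\le\gamma n/2$.
\end{claim}
\begin{claimproof}
Every committed light agent has $|y_v|=1$. By \eqref{eq:fewheavy} and \eqref{eq:volume},
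\[
|V\setminus U|\le\frac nK+\frac n{\gamma^2\delta}\le\frac{\gamma n}4.
\]
Next, $|w_v|\le|s_v|/(2\gamma)$ and $s=b+Py$. By \eqref{eq:noise} and the Cauchy--Schwarz inequality, $\sum_v|b_v|\le n/\sqrt\delta$. By \eqref{eq:contract} and \eqref{eq:volume}, $\sum_v|(Py)_v|\le n/(\gamma^2\delta)$. Hence,
\[
\sum_v|w_v|\le\frac1{2\gamma}\Bigl(\frac n{\sqrt\delta}+\frac n{\gamma^2\delta}\Bigr)\le\frac{\gamma n}4.
\]
In both displays, the last step uses that $\delta$ is large. Finally, $|\sum_vm^0_v|\le|V\setminus U|+\sum_v|w_v|$.
\end{claimproof}

Let $\tau=-\frac1{|U|}\sum_vm^0_v$. By \Cref{clm:balance}, we have $|U|\ge n/2$ and $|\tau|\le\gamma$. We obtain $m$ from $m^0$ by adding $\tau$ to the coordinates in $U$. Then $\sum_vm_v=0$, and $|m_v|\le1/2+\gamma<1$ for $v\in U$. So $m$ is a rational fractional bisection whose fractional agents are all light. \Cref{lem:round} yields a bisection $x$ that agrees with $z$ on the committed agents and satisfies
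\[
\|Px-Pm^0\|_\infty\le4\gamma+|\tau|\le5\gamma.
\]

It remains to combine this bound with \Cref{clm:pull} and \eqref{eq:sat}. An undecided agent has $|(Px)_v|\le\frac14+9\gamma$, so it has at least $(\frac38-5\gamma)d(v)$ satisfied edges and at least $(\frac38-5\gamma)d(v)$ unsatisfied edges. A committed light agent has $x_v(Px)_v\ge-\frac14-7\gamma$, so it has at least $(\frac38-5\gamma)d(v)$ satisfied edges. A heavy agent has $x_v(Px)_v\ge-\frac58-8\gamma\ge-\frac34$, so it has at least $d(v)/8>K^2/8\ge K$ satisfied edges.

Putting the deleted edges back decreases none of these counts. Since $5\gamma\le\eps$, $d(v)\ge\min\{\deg(v),K\}$, $K\ge e^{c\delta}$, and $|V\setminus U|\le\eps n$, both guarantees follow. All steps take polynomial time, the last one in expectation.
\end{proof}

\section{Optimal Guarantees for Light Agents}\label{sec:light}

In the previous proof, we achieved balance by keeping the cascade small. If only the light agents have to be satisfied, we can let it spread freely and use the heavy agents to restore the balance. Note that heavy agents cannot be ignored: by \Cref{obs:subsets}, they may pull some light agents all the way to one side, no matter how we place them.

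The idea is to move the heavy agents, one at a time, from one part to the other and then back. Along this loop at most one of them is fractional, and opposite points of the loop give opposite placements. The Borsuk--Ulam theorem then finds a point of the loop, together with a best response of all light agents, at which the partition is exactly balanced.

\begin{theorem}\label{thm:light}
For every $\eps>0$, there are $c>0$ and $\delta_0$ such that, for $\delta\ge\delta_0$, every signed graph of minimum degree at least $\delta$ has a bisection $x$ with
\[
\sat_x(v)\ge\Bigl(\frac12-\eps\Bigr)\deg(v)\qquad\text{for every agent $v$ with }\deg(v)\le e^{c\delta}.
\]
\end{theorem}

\begin{proof}
We fix an even $q\ge\max\{64,2/\eps\}$ and use the parameters from \Cref{sec:prelim}; this time no edges are deleted. Every agent of degree at most $e^{c\delta}$ is light.

Let $D\subseteq\R^2$ be the closed unit disc. We define a continuous map $\zeta\colon D\to[-1,1]^H$ with $\zeta(-p)=-\zeta(p)$. As $p$ runs along the upper half of the unit circle from $(1,0)$ to $(-1,0)$, the vector $\zeta(p)$ starts at $(1,\dots,1)$ and its coordinates decrease to $-1$, one after another. On the lower half, we set $\zeta(p)=-\zeta(-p)$, which is consistent at both endpoints. Finally, we set $\zeta(\lambda p)=\lambda\zeta(p)$ for $|p|=1$ and $0\le\lambda\le1$. Observe that if $|p|=1$, then at most one coordinate of $\zeta(p)$ lies in $(-1,1)$. If $H$ is empty, then $\zeta(p)$ is the empty vector.

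Let $\Omega=[-2,2]^L\times D\subseteq\R^{|L|+2}$. For $(y,p)\in\Omega$, let $m=m(y,p)\in\R^V$ be the vector that equals $y$ on $L$ and $\zeta(p)$ on $H$. We define $\Psi\colon\partial\Omega\to\R^{|L|+1}$ by
\[
\Psi(y,p)=\Bigl(\bigl(y_v-\clip(y_v+(Pm)_v)\bigr)_{v\in L},\ \sum_{v\in V}m_v\Bigr).
\]
This map is continuous and odd. By \Cref{lem:bu}, it has a zero $(y,p)\in\partial\Omega$; let $m=m(y,p)$.

\begin{claim}\label{clm:bu}
The vector $m$ is a fractional bisection in which at most one heavy agent is fractional. Moreover, every light agent $v$ with $(Pm)_v\ne0$ satisfies $m_v=\operatorname{sign}((Pm)_v)$.
\end{claim}
\begin{claimproof}
For $v\in L$, we have $y_v=\clip(y_v+(Pm)_v)\in[-1,1]$. Thus, $y$ lies in the interior of $[-2,2]^L$. Since $(y,p)\in\partial\Omega$, this forces $|p|=1$, so at most one heavy agent is fractional. The last coordinate of $\Psi$ gives $\sum_vm_v=0$. If $(Pm)_v>0$ and $y_v<1$, then $\clip(y_v+(Pm)_v)>y_v$, which is a contradiction. The case $(Pm)_v<0$ is symmetric.
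\end{claimproof}

We apply \Cref{lem:round} to $m$ and obtain a bisection $x$. Let $v$ be a light agent. If $(Pm)_v\ne0$, then $x_v=m_v=\operatorname{sign}((Pm)_v)$ by \Cref{clm:bu}. So in every case $x_v(Pm)_v\ge0$, and hence $x_v(Px)_v\ge-4\gamma$. By \eqref{eq:sat}, $\sat_x(v)\ge(\frac12-2\gamma)\deg(v)\ge(\frac12-\eps)\deg(v)$.
\end{proof}

\section{Implications for Minimum-Degree Thresholds}\label{sec:implications}

We now return to unsigned graphs. We call a bisection \emph{$k$-internal} if every vertex has at least $k$ neighbors in its own part, and \emph{$k$-external} if every vertex has at least $k$ neighbors in the opposite part. Let $f_{\mathrm{int}}(k)$ and $f_{\mathrm{ext}}(k)$ be the smallest integers such that every graph with at least this minimum degree has a $k$-internal or a $k$-external bisection, respectively. The two notions correspond to making all edges friendships or making all edges enmities.

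\begin{corollary}\label{cor:threshold}
For $k\ge2$, both $f_{\mathrm{int}}(k)$ and $f_{\mathrm{ext}}(k)$ are at least $2k-1$ and at most $(8/3+o(1))k$.
\end{corollary}
\begin{proof}
The complete graph on $2k-1$ vertices has minimum degree $2k-2$, and each of its bisections has a part of size $k-1$. Such a bisection is neither $k$-internal nor $k$-external. For the upper bound, fix $\eps>0$ and choose $\eps'>0$ with $(3/8-\eps')(8/3+\eps)\ge1$. For large $k$, we apply \Cref{thm:all} with $\eps'$ and $\delta=\lceil(8/3+\eps)k\rceil$, and we use that $e^{c\delta}\ge\delta$.
\end{proof}

Ma and Wu~\cite{MaWu} also consider bisections that are $k$-internal and, at the same time, nearly $k$-external, or vice versa. To give all but $\eps n$ vertices $k$ neighbors in both parts, they use minimum degree $(4/\eps+\eps)k$. To give the vertices $k$ neighbors of the second kind on average, they use minimum degree $(16/3+\eps)k$. With our approach, both properties come at no extra cost.

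\begin{corollary}\label{cor:both}
For every $\eps>0$ and all sufficiently large $k$, every graph of minimum degree at least $(8/3+\eps)k$ has a $k$-internal bisection and a $k$-external bisection, in each of which all but at most $\eps n$ vertices have at least $k$ neighbors in both parts. In the first bisection, the edges between the parts form a graph of average degree at least $k$. In the second one, each part induces a graph of average degree at least $k$.
\end{corollary}
\begin{proof}
Choose $0<\eps'\le\min\{\eps,1/4\}$ with $(1-3\eps')(3/8-\eps')(8/3+\eps)\ge1$, and apply \Cref{thm:all} as before. Every vertex has at least $k$ satisfied edges, and all but $\eps'n$ vertices have at least $k/(1-3\eps')$ unsatisfied edges. Each part has at least $n/3$ vertices, so the exceptions form at most a $3\eps'$ fraction of it. Therefore, the vertices of each part have at least $k$ unsatisfied edges on average.
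\end{proof}

Finally, \Cref{thm:light}, applied with $\eps'>0$ such that $(1/2-\eps')(2+\eps)\ge1$, gives the optimal constant for all vertices whose degree is not too large.

\begin{corollary}\label{cor:light}
For every $\eps>0$, there is $c>0$ such that the following holds for all sufficiently large $k$. Every graph of minimum degree at least $(2+\eps)k$ has a bisection in which each vertex of degree at most $e^{ck}$ has at least $k$ neighbors in its own part, and a bisection in which each such vertex has at least $k$ neighbors in the opposite part.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

Counter-moves of undecided agents lower the minimum degree needed for $k$-internal and $k$-external bisections from $(4+o(1))k$ to $(8/3+o(1))k$. What separates us from $(2+o(1))k$ is a single kind of agent: one with exponentially many neighbors, of which it needs only $k$. Can such agents be satisfied in \Cref{thm:light} as well? Simply letting them best-respond in the map $\Psi$ does not work. The resulting zero may leave many heavy agents fractional, and \Cref{obs:subsets} shows that the pulls then need not survive rounding.

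For the same reason, heavy agents never lean in the proof of \Cref{thm:all}. Thus, we do not improve the fraction $1/4$ of Ma and Wu for agents of arbitrarily large degree. Does every graph have a bisection in which each agent $v$ has $(3/8-o(1))\deg(v)$ satisfied edges? Two further questions are whether the bisection of \Cref{thm:light} can be found in polynomial time, and what counter-moves can achieve for more than two parts.

\begin{thebibliography}{99}

\bibitem{AW} N.~Alon and D.~B. West. The Borsuk--Ulam theorem and bisection of necklaces. \emph{Proceedings of the American Mathematical Society}, 98:623--628, 1986.

\bibitem{BS} B.~Bollob\'as and A.~D. Scott. Problems and results on judicious partitions. \emph{Random Structures \& Algorithms}, 21:414--430, 2002.

\bibitem{DEIKS} A.~Deligkas, E.~Eiben, S.~D. Ioannidis, D.~Knop, and \v{S}.~Schierreich. Balanced and fair partitioning of friends. In \emph{Proceedings of AAAI}, 2025. Section numbers refer to the full version on arXiv, March 2025.

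\bibitem{FMV} V.~Falgas-Ravry, K.~Markstr\"om, and J.~Verstra\"ete. Full subgraphs. \emph{Journal of Graph Theory}, 88:411--427, 2018. arXiv:1505.03072.

\bibitem{FKNSS} A.~Ferber, M.~Kwan, B.~Narayanan, A.~Sah, and M.~Sawhney. Friendly bisections of random graphs. \emph{Communications of the American Mathematical Society}, 2, 2022. arXiv:2105.13337.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Huber} P.~J. Huber. Robust estimation of a location parameter. \emph{Annals of Mathematical Statistics}, 35:73--101, 1964.

\bibitem{JMYY} Y.~Ji, J.~Ma, J.~Yan, and X.~Yu. On problems about judicious bipartitions of graphs. \emph{Journal of Combinatorial Theory, Series B}, 139:230--250, 2019. arXiv:1701.07162.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Partitions of graphs with high minimum degree or connectivity. \emph{Journal of Combinatorial Theory, Series B}, 88:29--43, 2003.

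\bibitem{LMNS} L.~Li, E.~Micha, A.~Nikolov, and N.~Shah. Partitioning friends fairly. In \emph{Proceedings of AAAI}, 2023.

\bibitem{MaWu} J.~Ma and H.~Wu. Bisections of graphs under degree constraints. \emph{Advances in Combinatorics}, 2026:5, 2026. arXiv:2504.15096.

\bibitem{Madow} W.~G. Madow. On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics}, 20:333--354, 1949.

\bibitem{Matousek} J.~Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{MT} R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{Journal of the ACM}, 57(2):Article~11, 2010.

\bibitem{SV} N.~Shah and V.~Viswanathan. Improved fair graph partitions. arXiv:2605.03238, 2026.

\bibitem{Stiebitz} M.~Stiebitz. Decomposing graphs under degree constraints. \emph{Journal of Graph Theory}, 23:321--324, 1996.

\bibitem{Thomassen} C.~Thomassen. Graph decomposition with constraints on the connectivity and minimum degree. \emph{Journal of Graph Theory}, 7:165--167, 1983.

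\end{thebibliography}

\end{document}
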